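\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{Theorem}{Theorem}
\newtheorem{Corollary}{Corollary}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}{Lemma}
\newtheorem{Definition}{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\dbl}{d_{\mathrm{BL}}}

\begin{document}

\title{Bootstrapping Stabilizing Statistics of Exchangeable Random Graphs,\\ Down to Constant Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give two bootstraps for exchangeable random graphs that remain valid at constant average degree. In that regime the link function cannot be estimated, and no graph-independent resampling of vertices is consistent even for the variance of the edge count. One of our bootstraps puts Gaussian multipliers, built from rooted motif counts, on the vertices. The other returns actual graphs, by deleting $O_p(\sqrt n)$ vertices chosen through random copies of motifs. Neither is tailored to a statistic, and both are consistent for every statistic whose change under deletion of a vertex is approximately local. The link function may vary arbitrarily with $n$, subject to a moment condition that holds whenever expected degrees are bounded, and also for bounded graphons at every density. At bounded degree the theory covers sums of neighborhood functions, linear spectral statistics and the size of the giant component. We also prove a central limit theorem for the whole class, with a variance determined by how motifs overlap.
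\end{abstract}

\section{Introduction and Goal}

A network analyst usually has a single graph, and wants to know how much a statistic computed from it would vary on replication. Green and Shalizi \cite{GS} proposed two bootstraps for this purpose and proved them consistent for motif densities. Since motif densities determine an exchangeable model, they suggested that the bootstrap should also work for much more general statistics.

Two gaps separate their theorems from that goal. The average degree has to diverge, whereas many large networks have only a few edges per vertex. And many statistics of interest, such as the size of the largest component, are not functions of finitely many motif densities.

At constant degree, both of the usual strategies are blocked. We cannot rely on estimating the link function, because distinct link functions can generate mutually contiguous graphs \cite{MNS}. Nor can we resample vertices without looking at the graph. For the edge count of a sparse Erd\H{o}s--R\'enyi graph, resampling vertices with replacement triples the variance and the jackknife doubles it. No rescaling corrects this in all models at once (Proposition~\ref{prop:nogo}).

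This paper closes both gaps for a broad class of statistics. We construct resampling schemes that depend on the observed graph, but not on the statistic, and that fit no model. They are consistent for every \emph{stabilizing} statistic, meaning one whose change under deletion of a vertex can be predicted from the motifs at that vertex. No rate of stabilization is needed. When expected degrees are bounded, the link function is otherwise arbitrary and need not converge. Geometric graphs, small-world graphs and block models with growing numbers of blocks are therefore all included.

\paragraph{Probabilistic background and general approach}
We use the Aldous--Hoover model \cite[ch.~7]{Kal}, in which vertices have independent latent positions and edges are independent given those positions. The argument has three steps.

First, revealing the vertices one at a time writes any centered statistic as a martingale that depends linearly on its delete-one costs. We may therefore replace those costs by a combination of rooted motif counts, even if that combination is not the cost of any statistic.

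Second, the variance of the resulting martingale is observable, although the martingale involves the latent positions. The jackknife counts every pair of motif copies with a common root once. The true variance weights a pair by $1/j$ when the two copies share $j$ vertices.

Third, deleting the roots of $O(\sqrt n)$ random motif copies leaves a graph whose law is still contiguous to the model. A stabilizing statistic thus responds linearly to these deletions. By choosing the numbers of deletions at random, we can give every such statistic the right variance at the same time.

\paragraph{Organization}
Section~\ref{sec:notation} sets up the model and the two procedures. Section~\ref{sec:main} states the results, Section~\ref{sec:support} states the tools behind them, and Section~\ref{sec:proofs} contains all the proofs.

\section{Notation and Methodology}\label{sec:notation}

For each $n$, let $h_n:[0,1]^2\to[0,1]$ be symmetric and measurable. Take independent uniform variables $\epsilon_i$ and $U_{ij}$, $j<i$, and join $i$ to $j$ when $U_{ij}\le h_n(\epsilon_i,\epsilon_j)$. Write $G_N$ for the resulting graph on $1:N=\{1,\dots,N\}$, always with the same link function $h_n$. We observe $G_n$.

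Put $Z_i=(\epsilon_i,(U_{ij})_{j<i})$ and $\cF_i=\sigma(Z_1,\dots,Z_i)$. The $Z_i$ are independent, and $G_N-i$ does not depend on $Z_i$. We write $B_R(v;G)$ for the rooted subgraph induced by the vertices within distance $R$ of $v$. For a graph $H$, $|H|$ and $e(H)$ are its numbers of vertices and edges.

A \emph{statistic} is an isomorphism-invariant real function $T$ of finite graphs, which may depend on $n$. Its \emph{deletion cost} is
\[
D(v;G)=T(G)-T(G-v).
\]

A \emph{rooted motif} $F$ is a connected graph with a distinguished vertex, and $\bullet$ is the one-vertex motif. A \emph{copy} of $F$ in $G$ is an injective map $V(F)\to V(G)$ that sends edges to edges. Let $X_F(v;G)$ count the copies that send the root to $v$, and put
\[
N_F(G)=\sum_v X_F(v;G),\qquad \nu_F=\E N_F(G_n)/n,\qquad x_F=X_F/\nu_F .
\]
Neither $N_F$ nor $\nu_F$ depends on the choice of root. Let $y_F(u;G)$ be the number of copies whose image contains $u$, divided by $\nu_F$. It is the sum of $x_{F'}(u;G)$ over the $|F|$ ways $F'$ of rooting $F$.

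Let $\cA_n(k)$ be the set of rooted motifs with at most $k$ vertices all of whose connected subgraphs $H$ satisfy $\nu_H\ge1/k$. Our assumption on the model is
\begin{equation}\tag{M}\label{M}
L(k):=\sup_n\max_{F\in\cA_n(k)}\|x_F(1;G_n)\|_4<\infty\qquad\text{for every }k,
\end{equation}
where $\|\cdot\|_q$ is the $L^q$ norm of a random variable. By Lemma~\ref{lem:moments}, it follows from either of
\begin{gather}
\sup_n\sup_u\ n\int_0^1h_n(u,v)\,dv\le\Lambda\quad\text{for some }\Lambda\in[1,\infty);\tag{B}\label{B}\\
h_n=\rho_nw\quad\text{for a fixed bounded }w\text{ and any sequence }\rho_n.\tag{W}\label{W}
\end{gather}

\begin{Definition}[Stabilizing statistic]\label{def:stab}
$T$ is \textbf{stabilizing} if for every $\eta>0$ there is a $k_0$ with the following property. For all large $n$, some vector $\beta$ indexed by $\cA_n(k_0)$, with Euclidean norm $|\beta|\le k_0$, satisfies
\[
\|D(1;G_N)-\beta\cdot x(1;G_N)\|_2\le\eta\qquad\text{for all } n-n^{2/3}\le N\le n.
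\]
We call $\beta$, which may depend on $n$, an $\eta$-approximant.
\end{Definition}

Under \eqref{B}, it is enough that $D$ be approximable in mean square by functions of bounded-radius neighborhoods (Proposition~\ref{prop:local}). This is the graph form of weak stabilization \cite{PY}.

Two sums over pairs of copies will be needed. Let $\phi$ and $\psi$ range over copies of $F$ and $F'$ whose roots go to the same vertex, and let $|\phi\cap\psi|$ be the number of vertices their images share. Set
\[
P_{FF'}(G)=\sum_{\phi,\psi}1,\qquad O_{FF'}(G)=\sum_{\phi,\psi}\frac1{|\phi\cap\psi|},
\]
and
\begin{equation}\label{eq:JC}
J_{FF'}=\frac{\E P_{FF'}(G_n)}{n\nu_F\nu_{F'}}-1,\qquad
C_{FF'}=\frac{\E O_{FF'}(G_n)}{n\nu_F\nu_{F'}}-1 .
\end{equation}
Thus $J$ is the covariance matrix of $x(1;G_n)$.

\paragraph{Miscellaneous notation and conventions}
Limits are as $n\to\infty$ unless stated otherwise. We write $\cL$ for a law, and $\dbl$ for the largest difference in expectation over 1-Lipschitz functions bounded by 1. Matrix norms are operator norms. Coefficient vectors are padded with zeros when needed.

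\subsection{Resampling Procedures}

Both procedures have one tuning parameter, an integer $k\ge2$. Put $\lambda=1/k$, $\hat\nu_F=N_F(G_n)/n$ and $\hat x_F=X_F/\hat\nu_F$. Let $\hat\cA$ consist of the rooted motifs with at most $k$ vertices all of whose connected subgraphs satisfy $\hat\nu_H\ge1/(2k)$.

Define matrices $\hat J$ and $\hat C$, indexed by $\hat\cA$, by dropping the expectations in \eqref{eq:JC} and replacing $\nu$ by $\hat\nu$. Let $\hat C_+$ be $\hat C$ with its negative eigenvalues set to zero. Each bootstrap replicate starts from a fresh draw
\begin{equation}\label{eq:theta}
\theta\mid G_n\sim\mathcal N(0,\hat V),\qquad
\hat V=(\hat J+\lambda I)^{-1}(\hat C_++\lambda^2I)(\hat J+\lambda I)^{-1}.
\end{equation}

\begin{Definition}[Motif multiplier bootstrap]
Give vertex $v$ the weight $\xi_v=\sum_F\theta_F(\hat x_F(v;G_n)-1)$. The replicate of $T$ is
\[
R^*_{\rm mult}=n^{-1/2}\sum_v\xi_vD(v;G_n).
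\]
\end{Definition}

An \emph{$F$-step} picks a copy of $F$ in the current graph uniformly at random and deletes the vertex at its root. It does nothing if there is no copy. In particular, a $\bullet$-step deletes a uniformly random vertex.

\begin{Definition}[Motif deletion bootstrap]
Start with two duplicates $G'$ and $G''$ of $G_n$. Go through the motifs $F\in\hat\cA$ in a fixed order, and repeat the following $\lfloor|\theta_F|\sqrt n\rfloor$ times. If $\theta_F>0$, apply an $F$-step to $G'$ and a $\bullet$-step to $G''$. If $\theta_F<0$, exchange the roles of the two graphs. The output is the final pair $(G',G'')$, and the replicate of $T$ is
\[
R^*_{\rm del}=T(G'')-T(G').
\]
\end{Definition}

Both replicates are meant to imitate $T(G_n)-\E T(G_n)$. The weights $\xi_v$ and the graphs $G',G''$ are generated without reference to $T$.

\paragraph{Related Work}
Most theory for network resampling concerns counts or U-statistics. It includes subsampling \cite{BB}, the bootstraps of \cite{GS}, model-based bootstraps \cite{LL,Now}, higher-order refinements \cite{LLSmult,ZX}, and degenerate cases \cite{BJ,CDB}. Tree counts were already known to be asymptotically normal at constant degree \cite{BCL}. Expressing the variance of a count through merged copies of the motif is also standard \cite{BB,GS}. Our use of overlaps extends that idea to statistics which are not counts.

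For general statistics, Lunde and Sarkar \cite{LS} show that subsampling works when the subsample and the full graph share a limit law. As they note, even for counts this typically requires diverging degree. Lin, Lunde and Sarkar \cite{LLSjack} show that the jackknife is conservative in expectation, and prove consistency for counts. The closest result in spirit is that of Roycraft, Krebs and Polonik \cite{RKP}, who bootstrap stabilizing statistics of Euclidean point clouds. They estimate the density of the points, a step that has no counterpart here. We know of no earlier bootstrap proved consistent for general statistics of a graphon model at constant degree.

Martingale proofs of normality under stabilization go back to \cite{KL,PY}. General limit theorems are available for weighted Erd\H{o}s--R\'enyi and rank-one graphs \cite{Cao,SW}, the configuration model \cite{BR}, and the random connection model \cite{CT}. In kernel models, normal limits are known for the giant component \cite{BBS,Cla,MS} and for spectral statistics \cite{ZZ}. Our limit theorem does not treat edge weights, but it needs no limiting kernel or geometry. The idea of reading off a distribution from finite differences in a random direction also appears in the numerical delta method \cite{HL}.

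\section{Main Results}\label{sec:main}

Write $\sigma_n^2=\Var(T(G_n))/n$, and let $\cL_n$ be the law of $(T(G_n)-\E T(G_n))/\sqrt n$.

\begin{Theorem}\label{thm:clt}
Assume \eqref{M} and let $T$ be stabilizing. Then $\sigma_n=O(1)$ and
\[
\dbl\bigl(\cL_n,\mathcal N(0,\sigma_n^2)\bigr)\to0.
\]
For $\eta$-approximants $\beta$, we have $\limsup_n\bigl|\sigma_n-|\beta^\top C\beta|^{1/2}\bigr|\le\eta$.
\end{Theorem}

The next theorem is our main result.

\begin{Theorem}\label{thm:boot}
Assume \eqref{M} and let $T$ be stabilizing. For both $R^*=R^*_{\rm mult}$ and $R^*=R^*_{\rm del}$,
\[
\lim_{k\to\infty}\ \limsup_{n\to\infty}\ \E\,\dbl\bigl(\cL(R^*/\sqrt n\mid G_n),\ \cL_n\bigr)=0 .
\]
For each fixed $k$, the deletion bootstrap removes $O_p(\sqrt n)$ vertices, and $R^*_{\rm del}-R^*_{\rm mult}=o_p(\sqrt n)$ when the two use the same $\theta$.
\end{Theorem}

Both bootstraps are therefore consistent when $k=k_n\to\infty$ slowly enough, at a speed that may depend on the model and the statistic. At bounded degree, the multiplier bootstrap can be tuned once and for all.

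\begin{Theorem}\label{thm:explicit}
Assume \eqref{B}, and let $k_n\to\infty$ with $k_n^2=o(\log n)$. Then for every stabilizing $T$,
\[
\E\,\dbl\bigl(\cL(R^*_{\rm mult}/\sqrt n\mid G_n),\ \cL_n\bigr)\to0 .
\]
\end{Theorem}

If $\liminf\sigma_n>0$, Theorem~\ref{thm:clt} lets us replace $\dbl$ by the Kolmogorov distance. Bootstrap quantiles then give asymptotically exact confidence intervals for $\E T(G_n)$. The following statistics are covered.

\begin{Corollary}\label{cor:examples}
Under \eqref{B}, the following statistics are stabilizing, so Theorems~\ref{thm:clt}--\ref{thm:explicit} apply to them.
\begin{enumerate}
\item[(a)] Neighborhood sums $\sum_vf(B_R(v;G))$, for any fixed $R$ and any $f$ bounded by a polynomial in the size of the neighborhood.
\item[(b)] Linear spectral statistics $\mathrm{tr}\,f(A)$ of the adjacency matrix, for any absolutely continuous $f$ with $f'\in L^1(\mathbb R)$.
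\item[(c)] The size of the largest component and the number of components, provided there are $a,c,\delta>0$ such that $h_n\ge a/n$ and the $n$-vertex graph with link function $(1-\delta)h_n$ has a component of size at least $cn$ with probability tending to one.
\end{enumerate}
Under \eqref{W}, Theorems~\ref{thm:clt} and~\ref{thm:boot} apply to
\begin{enumerate}
\item[(d)] the number of copies, or of induced copies, of a motif $F$ with $\nu_F>0$, divided by $\nu_F$, provided that $\rho_n=\Omega(n^{-2/|F|})$, or that $F$ is a tree and $\rho_n=\Omega(1/n)$.
\end{enumerate}
\end{Corollary}

The hypothesis of (c) holds, for example, when $h_n=\kappa/n$ for a continuous positive kernel $\kappa$ whose integral operator has norm above one \cite{BJR}. Part (d) includes the sparsity range of the histogram bootstrap in \cite{GS}, without requiring $w$ to be smooth.

The deletion bootstrap has a further advantage: it only needs the statistic to be close to a stabilizing one.

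\begin{Corollary}\label{cor:perturb}
Assume \eqref{M} and let $T$ be stabilizing. Suppose that a statistic $S$ satisfies $S(G_N)=T(G_N)+a_{n,N}+o_p(\sqrt n)$, uniformly in $n-n^{2/3}\le N\le n$, for some constants $a_{n,N}$. Then for each fixed $k$,
\[
S(G'')-S(G')=T(G'')-T(G')+o_p(\sqrt n).
\]
\end{Corollary}

Stabilizing statistics form a linear space. So this covers $S=n\,g(T_1/n,\dots,T_r/n)$, where the $T_i$ are stabilizing, the means $\E T_i(G_n)/n$ converge, and $g$ is continuously differentiable near their limit. Transitivity and degree assortativity have this form.

The weights in our procedures depend on the graph, and this cannot be avoided. The next result is a sparse-graph version of an obstruction found by McCullagh \cite{McC} for exchangeable arrays.

\begin{Proposition}\label{prop:nogo}
Let $h_n=\kappa/n$ with $\kappa$ bounded, and let $\int\kappa(\epsilon_1,v)\,dv$ have mean $c>0$ and variance $s$. Then $\Var(e(G_n))/n\to c/2+s$. Consider a replicate $e^*=\sum_{uv\in E(G_n)}W_{uv}$, where $W$ is a square-integrable, jointly exchangeable array, independent of $G_n$, whose law depends only on $n$. If $\Var(e^*\mid G_n)/n\to c/2$ in probability when $\kappa\equiv c$, then for every $\kappa$ with the same $c$,
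\[
\Var(e^*\mid G_n)/n\le c/2+s/2+o_p(1).
\]
\end{Proposition}

This applies to the empirical graphon bootstrap, to subsampling and delete-$d$ jackknives of every size, and to exchangeable multipliers, under any deterministic rescaling.

\paragraph{Computational considerations}
Under \eqref{B} with $k$ fixed, $\hat J$ and $\hat C$ are sums over $O(n)$ pairs of copies in expectation, and they are computed only once. The constant grows rapidly with $k$. The multiplier bootstrap needs $n+1$ evaluations of $T$ in total, while the deletion bootstrap needs two per replicate.

\paragraph{Practical implications}
One collection of resampled graphs provides error bars for local, spectral and connectivity statistics together, with no variance calculation specific to any of them. The theory has limits. It is first-order and asymptotic, and we have not studied finite-sample accuracy. It gives no useful interval when $\sigma_n\to0$, as happens for degenerate motif densities in dense graphs. We also make no claim for statistics, such as the maximum cut, whose deletion costs may depend on the whole graph.

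\section{Supporting Propositions and Lemmas}\label{sec:support}

We assume \eqref{M} up to and including Proposition~\ref{prop:response}. For an isomorphism-invariant function $Y(v;G)$, define
\[
\Delta_i(Y)=\E[Y(i;G_n)\mid\cF_i]-\E[Y(i;G_n)\mid\cF_{i-1}],\qquad M(Y)=\sum_{i=1}^n\Delta_i(Y),
\]
and put $C^0_{FF'}=\E[M(x_F)M(x_{F'})]/n$. The first lemma carries out the first two steps described in the introduction.

\begin{Lemma}\label{lem:mart}
(a) $M(D)=T(G_n)-\E T(G_n)$, and $\E M(Y)^2\le n\Var\,Y(1;G_n)$ for every $Y$. In particular, $0\preceq C^0\preceq J$.

(b) If $F,F'\in\cA_n(k)$ and $k\le n^{1/4}$, then $C^0_{FF'}=C_{FF'}+O(k^4L(k)^2/n)$, with an absolute implied constant.

(c) Fix $k$, and let $\beta$ be indexed by $\cA_n(k)$ with $|\beta|\le k$. Then the $\dbl$ distance between the law of $M(\beta\cdot x)/\sqrt n$ and $\mathcal N(0,\beta^\top C^0\beta)$ tends to zero.
\end{Lemma}

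The next two lemmas show that the overlap sums can be estimated from one graph.

\begin{Lemma}\label{lem:pairs}
Let $F,F'\in\cA_n(k)$, and let $S$ be $P_{FF'}$ or $O_{FF'}$, divided by $n\nu_F\nu_{F'}$. For $n-n^{2/3}\le N\le n$,
\[
\|S(G_N)-\E S(G_n)\|_2\le4kL(k)^2n^{-1/4}.
\]
\end{Lemma}

Taking $F'=\bullet$ shows in particular that $\hat\nu_F/\nu_F\to1$ in probability.

\begin{Lemma}\label{lem:est}
Fix $\delta>0$. Suppose that $k$ is fixed, or that the hypotheses of Theorem~\ref{thm:explicit} hold. Then there is a $k'$, fixed in the first case, such that for large $n$, with probability at least $1-\delta$,
\[
\cA_n(k)\subseteq\hat\cA\subseteq\cA_n(k'),\qquad\|\hat J-J\|+\|\hat C-C^0\|\le n^{-1/9}.
\]
Here $J$ and $C^0$ are restricted to $\hat\cA$.
\end{Lemma}

The third step concerns deletion. Fix $k$ and $B$. A \emph{schedule} is a non-random sequence $F_1,\dots,F_m\in\cA_n(k)$ with $m\le B\sqrt n$. Put $H_0=G_n$, and let $H_t=H_{t-1}-v_t$ be the result of an $F_t$-step. Stabilization says nothing about atypical graphs, so we need to know that $H_t$ remains typical.

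\begin{Proposition}\label{prop:dom}
For every $\delta>0$ there is a constant $K$ such that the following holds for all large $n$ and all schedules. There are events $E_0\supseteq\dots\supseteq E_m$, with $E_t$ determined by $Z_1,\dots,Z_n,v_1,\dots,v_t$ and $\PP(E_m)\ge1-\delta$, such that
\begin{enumerate}
\item[(i)] on $E_t$, $N_F(H_t)\ge n\nu_F/2$ for all $F\in\cA_n(k)$;
\item[(ii)] $\E[g(H_t);E_t]\le K\,\E g(G_{n-t})$ for every statistic $g\ge0$.
\end{enumerate}
\end{Proposition}

\begin{Proposition}\label{prop:response}
Let $T$ be stabilizing, and put $c_F=\E[x_F(1;G_n)D(1;G_n)]$. Uniformly over schedules,
\[
T(G_n)-T(H_m)=\sum_{t=1}^mc_{F_t}+o_p(\sqrt n).
\]
Also, $n^{-1}\sum_vx_F(v;G_n)D(v;G_n)=c_F+o_p(1)$ for $F\in\cA_n(k)$.
\end{Proposition}

The last two results are used to check the assumptions.

\begin{Lemma}\label{lem:moments}
Under \eqref{B}, $\|X_F(1;G_n)\|_4\le(4k\Lambda)^k$ whenever $|F|\le k$, and $\sup_n\E z^{|B_R(1;G_n)|}<\infty$ for all $R$ and all $z\ge1$. Each of \eqref{B} and \eqref{W} implies \eqref{M}.
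\end{Lemma}

\begin{Proposition}\label{prop:local}
Assume \eqref{B}. Suppose that for every $\eta>0$ there are an $R$ and a function $f$ of rooted graphs, bounded by a polynomial in their size, such that
\[
\limsup_n\ \max_{n-n^{2/3}\le N\le n}\|D(1;G_N)-f(B_R(1;G_N))\|_2\le\eta .
\]
Then $T$ is stabilizing.
\end{Proposition}

We use four standard facts.
\begin{itemize}
\item \emph{Efron--Stein inequality} \cite{ES}. Let $Q$ be a function of independent variables $Z_u$. Then $\Var\,Q\le\sum_u\E(Q-Q_u)^2$, where each $Q_u$ is either a function not depending on $Z_u$, or $Q$ with $Z_u$ resampled.
\item \emph{Dual Doob inequality} \cite{BDG}. For $y_i\ge0$ and $q\ge1$, $\|\sum_i\E[y_i\mid\cF_i]\|_q\le q\|\sum_iy_i\|_q$.
\item \emph{Burkholder's inequality} \cite{HH}. Martingale differences satisfy $\|\sum_i\Delta_i\|_q^2\le c_q\sum_i\|\Delta_i\|_q^2$ for $q\ge2$.
\item \emph{Martingale central limit theorem} \cite{McL}. If $\max_i|\Delta_i|/\sqrt n\to0$ in $L^2$, and $\sum_i\Delta_i^2/n$ converges in probability to a constant $\sigma^2$, then $\sum_i\Delta_i/\sqrt n$ converges in law to $\mathcal N(0,\sigma^2)$.
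\end{itemize}

\section{Proofs}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:clt}}

Let $\beta$ be an $\eta$-approximant. By Lemma~\ref{lem:mart}(a) and the linearity of $M$,
\[
\|T(G_n)-\E T(G_n)-M(\beta\cdot x)\|_2\le\eta\sqrt n .
\]
Hence
\begin{equation}\label{eq:sigma}
\bigl|\sigma_n-(\beta^\top C^0\beta)^{1/2}\bigr|\le\eta .
\end{equation}
This bounds $\sigma_n$, and Lemma~\ref{lem:mart}(b) gives the last assertion of the theorem. By Lemma~\ref{lem:mart}(c), $\limsup\dbl(\cL_n,\mathcal N(0,\sigma_n^2))\le2\eta$, and $\eta$ is arbitrary. \qed

\subsection{Proofs of Theorems~\ref{thm:boot} and~\ref{thm:explicit}, and of Corollary~\ref{cor:perturb}}

\paragraph{The multiplier bootstrap.}
Define
\[
\hat b_F=\frac1n\sum_v(\hat x_F(v;G_n)-1)D(v;G_n),\qquad
\hat\beta=(\hat J+\lambda I)^{-1}\hat b,\qquad
|\gamma|_*^2=\gamma^\top(\hat C_++\lambda^2I)\gamma .
\]
Given $G_n$, the variable $R^*_{\rm mult}/\sqrt n=\theta\cdot\hat b$ is centered normal with standard deviation $|\hat\beta|_*$. We compare this with $\sigma_n$, working on the event of Lemma~\ref{lem:est}.

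Since $C^0\succeq0$, we have $\|\hat C_+-C^0\|\le2n^{-1/9}$. Since $C^0\preceq J$ and $\lambda\le1/2$, it follows that for large $n$,
\begin{equation}\label{eq:order}
\hat C_++\lambda^2I\preceq\hat J+\lambda I .
\end{equation}
Let $\hat s(\cdot)$ denote the empirical standard deviation over the vertices of $G_n$. The function $\gamma\mapsto\hat s(D-\gamma\cdot\hat x)^2+\lambda|\gamma|^2$ is a nonnegative quadratic, with minimizer $\hat\beta$ and quadratic part $\hat J+\lambda I$. Let $\beta$ be an $\eta$-approximant at level $k_0$, and suppose $k\ge k_0$. By \eqref{eq:order},
\[
|\hat\beta-\beta|_*^2\le(\hat\beta-\beta)^\top(\hat J+\lambda I)(\hat\beta-\beta)\le\hat s(D-\beta\cdot\hat x)^2+k_0^2/k .
\]
Here $\hat s(D-\beta\cdot\hat x)=\hat s(D-\beta\cdot x)+o_p(1)$, and $\E\hat s(D-\beta\cdot x)\le\eta$. Moreover, $|\beta|_*$ is within $k_0/k+o(1)$ of $(\beta^\top C^0\beta)^{1/2}$.

Now use \eqref{eq:sigma} and Theorem~\ref{thm:clt}, and recall that $\delta$ in Lemma~\ref{lem:est} is arbitrary. We obtain
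\[
\limsup_n\E\,\dbl\bigl(\cL(R^*_{\rm mult}/\sqrt n\mid G_n),\cL_n\bigr)\le2\eta+\limsup_n\frac{2k_0}{\sqrt k}.
\]
As $\eta$ is arbitrary, this proves Theorem~\ref{thm:explicit} and the multiplier case of Theorem~\ref{thm:boot}.

\paragraph{The deletion bootstrap.}
Fix $k$ and $\delta,\tau>0$, take $k'$ from Lemma~\ref{lem:est}, and put $b_F=c_F-c_\bullet$. The $b_F$ are bounded for $F\in\cA_n(k')$.

First run the procedure with a non-random vector $\vartheta$, indexed by a subset of $\cA_n(k')$. Each of $G'$ and $G''$ then follows a schedule. Applying Proposition~\ref{prop:response} to both and subtracting,
\[
T(G'')-T(G')=\sum_F\mathrm{sign}(\vartheta_F)\lfloor|\vartheta_F|\sqrt n\rfloor\,b_F+o_p(\sqrt n)=\sqrt n\,\vartheta\cdot b+o_p(\sqrt n).
\]
So the probability $p_n(\vartheta)$ that $|T(G'')-T(G')-\sqrt n\,\vartheta\cdot b|>\tau\sqrt n$ tends to zero, uniformly over bounded $\vartheta$.

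Next consider the actual $\theta$. On the event of Lemma~\ref{lem:est}, $\hat J$ and $\hat C$ are bounded. By \eqref{eq:theta}, the eigenvalues of $\hat V$ then lie in a fixed compact subset of $(0,\infty)$. The conditional density of $\theta$ is thus at most a constant $K_1$, and $|\theta|$ exceeds a constant $K_2$ with conditional probability at most $\delta$. In particular, $O_p(\sqrt n)$ vertices are deleted. Summing over the boundedly many possible values $\mathcal D$ of $\hat\cA$,
\[
\PP\bigl(|R^*_{\rm del}-\sqrt n\,\theta\cdot b|>\tau\sqrt n\bigr)
\le2\delta+K_1\sum_{\mathcal D\subseteq\cA_n(k')}\ \int_{\vartheta\in\mathbb R^{\mathcal D},\,|\vartheta|\le K_2}p_n(\vartheta)\,d\vartheta
=2\delta+o(1).
\]
The last assertion of Proposition~\ref{prop:response} gives $\hat b-b=o_p(1)$ on the same event. Hence $R^*_{\rm del}-R^*_{\rm mult}=o_p(\sqrt n)$, and the expected $\dbl$ distance between the two rescaled conditional laws tends to zero. This completes the proof of Theorem~\ref{thm:boot}.

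For Corollary~\ref{cor:perturb}, again start with a non-random $\vartheta$. On the events of Proposition~\ref{prop:dom}, both graphs have the same non-random size $N$. By part (ii) of that proposition, $S-T-a_{n,N}$ is $o_p(\sqrt n)$ on each of them. The constants cancel in the difference, and the density bound above transfers the conclusion to $\theta$. \qed

\subsection{Proof of Corollary~\ref{cor:examples}}

For (a)--(c) we check the hypothesis of Proposition~\ref{prop:local}. All estimates are uniform in $n-n^{2/3}-1\le N\le n$. We write $\deg$ for the degree of vertex 1, whose exponential moments are bounded by Lemma~\ref{lem:moments}.

\paragraph{Part (a).}
Deleting $v$ changes only the terms indexed by $B_R(v)$. So $D(v;G)$ is a polynomially bounded function of $B_{2R}(v;G)$.

\paragraph{Part (b).}
The eigenvalues of $G-v$ interlace those of $G$, which gives $|D|\le\sup|f|+\int|f'|$. Finite linear combinations of Poisson kernels are dense in $L^1(\mathbb R)$, and a constant $f$ has constant cost. It therefore suffices to treat $f(t)=\arg(t-z)\in(-\pi,0)$, where $\mathrm{Im}\,z>0$.

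Let $m=[(A-z)^{-1}]_{11}$, which lies in the upper half-plane. Cramer's rule gives $D\equiv-\arg m$ modulo $2\pi$, and interlacing gives $D\in(-\pi,0)$. Hence $D=-\arg m$. Let $m_R$ be the same resolvent entry computed in $B_R(1)$. By the Schur complement formula, both $|m|$ and $|m_R|$ are at least $(|z|+\deg/\mathrm{Im}\,z)^{-1}$. It remains to show that $\E|m-m_R|\to0$ as $R\to\infty$, uniformly in $n$.

Let $\varphi$ and $\varphi_R$ be the characteristic functions of the spectral measures of $G_N$ and $B_R(1)$ at vertex 1. These measures share their moments up to order $2R$, so
\[
|\varphi(t)-\varphi_R(t)|\le2t^{2R}(A^{2R})_{11}/(2R)! .
\]
A graph has at most $\sum_v\deg(v)^\ell$ walks of length $\ell$. Indeed, their number is $2e(G)\,\E\prod_{i=1}^{\ell-1}\deg(W_i)$ for a stationary random walk $W$, and H\"older's inequality applies. By exchangeability, $\E(A^{2R})_{11}\le\E\deg^{2R}$. Consequently
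\[
\E|\varphi(t)-\varphi_R(t)|\le\min\{2,\ 2\cdot4^{-R}\,\E e^{2|t|\deg}\}.
\]
Since $m=i\int_0^\infty e^{izt}\varphi(-t)\,dt$, and likewise for $m_R$, dominated convergence finishes the proof.

\paragraph{Part (c).}
We first bound component sizes by the usual sprinkling argument. Use the same $\epsilon_i$ and $U_{ij}$ to build graphs $\Gamma_1\subseteq\Gamma_2\subseteq G_N$ with link functions $(1-\delta)h_n$, $(1-\delta/2)h_n$ and $h_n$. Given the positions and one of these graphs, each missing edge appears in the next one independently, with probability at least $p=\delta a/(2n)$.

For a fixed $\ell$, let $Q$ count the vertices of $\Gamma_1$ in components larger than $\ell$. Its deletion cost is at most $1+\ell\deg$. The hypothesis at size $n$ therefore gives $\E Q\ge cn/2$ at all our sizes $N$, for large $n$. By Burkholder's inequality, $\PP(Q<cn/4)=O(n^{-q})$ for every $q$.

Suppose $Q\ge cn/4$. If no component of $\Gamma_2$ contains a third of these $Q$ vertices, then the large components of $\Gamma_1$ split into two groups, each with at least $Q/3$ vertices, that no edge of $\Gamma_2$ joins. This has probability at most $2^{n/\ell}\exp(-p(cn/12)^2)$, which is exponentially small for large $\ell$. So, with probability $1-O(n^{-q})$, $\Gamma_2$ has a component $\mathcal K$ of size at least $c_1n$, where $c_1=c/12$.

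Now reveal the edges of $G_N$ with both ends outside $\mathcal K$. A component of size $s$ in $G_N-\mathcal K$ fails to attach to $\mathcal K$ with probability at most $e^{-c_2s}$, where $c_2=\delta ac_1/2$. Fix a largest component $\mathcal G$ of $G_N$. A union bound shows that $\mathcal G\supseteq\mathcal K$ except with exponentially small probability. Let $S(u)$ be the size of the component of $u$ if $u\notin\mathcal G$, and zero otherwise. We have shown that, for every $q$,
\begin{equation}\label{eq:tail}
\PP(|\mathcal G|<c_1n)=O(n^{-q}),\qquad\PP(S(u)\ge s)\le e^{-c_2s}+O(n^{-q}).
\end{equation}

Apply \eqref{eq:tail} to $G_N-1$, and put $\Sigma=\sum_{u\sim1}S(u)$. By \eqref{B}, every $g\ge0$ satisfies
\[
\E\sum_{u\sim1}g(S(u))\le\Lambda\max_u\E g(S(u)).
\]
Since $\Sigma^4\le\deg^7+\sum_{u\sim1}S(u)^8$, it follows that $\|\Sigma\|_4$ is bounded.

Call a component of $G_N-1$ large if it has more than $s$ vertices. If vertex 1 has a neighbor in a large component, let $f_s$ be one plus the total size of the adjacent components that are not large. Otherwise let $f_s=0$. Then $f_s$ is a polynomially bounded function of $B_{s+1}(1)$.

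Let $T$ be the size of the largest component. We have $D=f_s$ whenever $|\mathcal G|\ge c_1n>\max(s,1+\Sigma)$ and no neighbor $u$ of vertex 1 has $S(u)>s$. The exceptional event has probability at most $\Lambda e^{-c_2s}+o(1)$. In all cases, $D$ and $f_s$ lie between $0$ and $1+\Sigma+s\mathbf 1\{|\mathcal G|\le s\}$. By Cauchy--Schwarz, $\limsup_n\|D-f_s\|_2=O(e^{-c_2s/4})$, as required.

For the number of components, $D$ is one minus the number of components of $G_N-1$ adjacent to vertex 1. Approximate it by counting all the large ones as a single component. The error is at most $\deg$, and it vanishes outside the same exceptional event.

\paragraph{Part (d).}
For connected $H\subseteq F$, we have $\nu_H\asymp n^{|H|-1}\rho_n^{e(H)}$. Either hypothesis bounds this below, so $F\in\cA_n(k)$ for a fixed $k$ and all large $n$. The cost of $N_F/\nu_F$ is exactly $y_F$, which is a sum of variables $x_{F'}$.

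The induced count is a linear combination of the counts of supergraphs of $F$ on the same vertices. When $\rho_n\ge\delta$, each of these is almost surely absent or lies in $\cA_n(k)$ for some $k=k(\delta)$, so there is an exact approximant. When $\rho_n<\delta$, the cost differs from $y_F$ by a variable that lies in $[0,y_F]$ and has mean $O(\delta)$. By \eqref{M} and interpolation, its $L^2$ norm is $O(\delta^{1/3})$. Taking $\delta$ small completes the proof. \qed

\subsection{Proof of Proposition~\ref{prop:nogo}}

Summing covariances over identical and adjacent pairs gives $\Var(e(G_n))/n\to c/2+s$.

The covariance matrix of $W$ acts by nonnegative scalars $\gamma_0,\gamma_1,\gamma_2$ on three orthogonal spaces of arrays. These are the constants, the arrays $a_u+a_v$ with $\sum_va_v=0$, and the orthogonal complement of both. The projections of the adjacency array on these spaces have squared norms
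\[
p_0=\frac{e(G_n)^2}{\binom n2},\qquad p_1=\frac1{n-2}\sum_v\Bigl(\deg(v)-\frac{2e(G_n)}n\Bigr)^2,\qquad p_2=e(G_n)-p_0-p_1 .
\]
By the Efron--Stein inequality, $p_0\to c^2/2$, $p_1\to c+s$ and $p_2/n\to c/2$ in probability. Also,
\[
\Var(e^*\mid G_n)/n=(\gamma_0/n)p_0+(\gamma_1/n)p_1+\gamma_2(p_2/n).
\]
Consistency at $s=0$ forces the three coefficients to be bounded, with $\limsup\gamma_1/n\le1/2$. Changing $s$ changes only the limit of $p_1$, so it adds at most $s/2+o_p(1)$. \qed

\subsection{Proof of Lemma~\ref{lem:mart}}

\paragraph{Part (a).}
Since $T(G_n-i)$ does not depend on $Z_i$, we have $\Delta_i(D)=\E[T(G_n)\mid\cF_i]-\E[T(G_n)\mid\cF_{i-1}]$, and the sum telescopes. The $\Delta_i(Y)$ are orthogonal, and $\E\Delta_i(Y)^2\le\Var\,Y(i;G_n)$. By exchangeability, this variance does not depend on $i$.

\paragraph{Part (b).}
Write $L=L(k)$ and $r=|F|+|F'|$. A \emph{pattern} $\pi$ is a partial matching between $V(F)$ and $V(F')$, and $|\pi|$ is its number of pairs. Glue $F$ to $F'$ along $\pi$, merging any parallel edges. Let $t_\pi$ be the probability that a given injective placement of the glued graph has all its edges present, and set
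\[
p_\pi=\frac{n^{r-1-|\pi|}\,t_\pi}{\nu_F\nu_{F'}} .
\]
The expected number of pairs of copies in $G_n$ that overlap in pattern $\pi$ is $(1+O(k^2/n))\,n\nu_F\nu_{F'}p_\pi$. Write $\Pi$ for the set of patterns that match the two roots to each other. Then
\begin{equation}\label{eq:patterns}
\sum_{\pi\ne\emptyset}p_\pi=O(\E y_Fy_{F'})=O(k^2L^2),\qquad
C_{FF'}+1=\sum_{\pi\in\Pi}\frac{p_\pi}{|\pi|}+O(k^4L^2/n).
\end{equation}

Let $G^j$ be built from $Z_1,\dots,Z_j$ and fresh copies of $Z_{j+1},\dots,Z_n$. Put $a_{i,j}=\E[x_F(i;G_n)x_{F'}(i;G^j)]$. Then
\[
\E[\Delta_i(x_F)\Delta_i(x_{F'})]=a_{i,i}-a_{i,i-1}.
\]
Expand $a_{i,j}$ over pairs of injections $(\phi,\psi)$ that send both roots to $i$. The probability that $\phi$ is a copy in $G_n$ and $\psi$ is a copy in $G^j$ equals $t_\pi$, where $\pi$ records only their common vertices \emph{within} $1:j$. This is because a vertex above $j$ has independent positions, and independent incident edge variables, in the two graphs.

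For $j=i$, the pattern lies in $\Pi$, and the other $|\pi|-1$ matched vertices must lie below $i$. The number of pairs with pattern $\pi$ is $n^{r-1-|\pi|}\{(i/n)^{|\pi|-1}+O(k^2/n)\}$. Since $n^{-1}\sum_i(i/n)^{|\pi|-1}=1/|\pi|+O(1/n)$, equation \eqref{eq:patterns} gives
\[
\frac1n\sum_ia_{i,i}=C_{FF'}+1+O(k^4L^2/n).
\]
For $j=i-1$, neither root is matched. The empty pattern contributes $1+O(k^2/n)$. A nonempty pattern arises from at most $n^{r-2-|\pi|}$ pairs, so it contributes at most $p_\pi/n$. Thus $a_{i,i-1}=1+O(k^2L^2/n)$, and (b) follows.

\paragraph{Part (c).}
Let $Y=\beta\cdot x$, $\Delta_i=\Delta_i(Y)$, $\Delta_*=\max_i|\Delta_i|$ and $Q=\sum_i\Delta_i^2$. By \eqref{M}, $\|\Delta_*\|_4=O(n^{1/4})$. Also, $\E Q/n=\beta^\top C^0\beta$ is bounded. By the martingale central limit theorem along subsequences, it suffices to prove $\Var\,Q=o(n^2)$.

Fix a vertex $u$, and split $Y(i;G_n)$ into the contributions of copies that avoid $u$ and copies that contain $u$. The first part does not depend on $Z_u$. The second is bounded in absolute value by
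\[
y_{ui}=\sum_F\frac{|\beta_F|}{\nu_F}\,\#\{\text{copies of }F\text{ rooted at }i\text{ and containing }u\}.
\]
Put $W=\sum_i(\E[y_{ui}\mid\cF_i]+\E[y_{ui}\mid\cF_{i-1}])$. Since $\sum_iy_{ui}=\sum_F|\beta_F|y_F(u;G_n)$, the dual Doob inequality gives $\|W\|_4=O(1)$.

Let primes denote the same quantities with $Z_u$ resampled. Then $\sum_i|\Delta_i-\Delta_i'|\le W+W'$, and so
\[
\|Q-Q'\|_2\le\|\Delta_*+\Delta_*'\|_4\,\|W+W'\|_4=O(n^{1/4}).
\]
The Efron--Stein inequality gives $\Var\,Q=O(n^{3/2})$. \qed

\subsection{Proofs of Lemmas~\ref{lem:pairs} and~\ref{lem:est}}

Write $L=L(k)$. Deleting $u$ removes the pairs in which one of the two copies contains $u$. Hence
\[
0\le n\{S(G)-S(G-u)\}\le y_F(u;G)\max_vx_{F'}(v;G)+y_{F'}(u;G)\max_vx_F(v;G).
\]
For $G=G_N$, the right side has $L^2$ norm at most $2kL\cdot Ln^{1/4}$. By the Efron--Stein inequality, $S(G_N)$ has standard deviation at most $2kL^2n^{-1/4}$. A pair of copies in $G_n$ lies within a uniformly random $N$-subset with probability at least $1-2kn^{-1/3}$, and $\E S(G_n)\le L^2$. The means of $S(G_N)$ and $S(G_n)$ therefore differ by at most $2kL^2n^{-1/3}$. This proves Lemma~\ref{lem:pairs}.

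For Lemma~\ref{lem:est}, first let $k$ be fixed. Lemma~\ref{lem:pairs} gives $\cA_n(k)\subseteq\hat\cA$ with probability tending to one. If $\nu_H<1/k'$, then $\PP(\hat\nu_H\ge1/(2k))\le2k/k'$ by Markov's inequality. There are finitely many $H$ with $|H|\le k$, so for large $k'$ we have $\hat\cA\subseteq\cA_n(k')$ with probability at least $1-\delta/2$.

Under the hypotheses of Theorem~\ref{thm:explicit}, take $k'=4k$. The number of motifs with at most $k'$ vertices is $2^{O(k^2)}=n^{o(1)}$. By Lemma~\ref{lem:moments} and the Efron--Stein inequality, $L(k')=n^{o(1)}$ and each $\hat\nu_H$ has variance at most $n^{-1+o(1)}$. Both inclusions follow from Chebyshev's inequality and a union bound.

In either case, Lemma~\ref{lem:pairs} and a union bound show that, with probability tending to one, every sum $S(G_n)$ indexed by $\cA_n(k')$ is within $n^{-1/8}$ of its mean. This includes the ratios $\hat\nu_F/\nu_F$. Then $\|\hat J-J\|+\|\hat C-C\|\le n^{-1/8+o(1)}$, and Lemma~\ref{lem:mart}(b) lets us replace $C$ by $C^0$. \qed

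\subsection{Proof of Proposition~\ref{prop:dom}}

The idea is to run the deletions backwards, as additions of fresh vertices. For $A\subseteq1:n$, let $\omega_F(A)$ be the conditional mean, given $\cF_n$, of $x_F(n+1;\cdot)$ in the graph induced on $A\cup\{n+1\}$. This depends only on the positions and edges within $A$, and it increases with $A$. Moreover,
\begin{equation}\label{eq:fresh}
\omega_F(1:(N-1))=\E[x_F(N;G_N)\mid\cF_{N-1}],\qquad N\le n.
\end{equation}

\paragraph{Concentration of $\omega_F$.}
Clearly $\E\omega_F(1:n)=1+O(1/n)$. Let $y(u,j)$ be the number of copies of $F$ in $G_{n+2}$ that are rooted at $j$ and contain $u$, divided by $\nu_F$. The vertices $n+1$ and $n+2$ attach to $G_n$ independently given $\cF_n$. Together with exchangeability, this gives
\[
\E\bigl\{\omega_F(1:n)-\omega_F((1:n)\setminus\{u\})\bigr\}^2\le\E[y(u,n+1)\,y(u,n+2)]\le\frac{\E y_F(u;G_{n+2})^2}{n(n+1)}.
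\]
Passing from $n$ to $n+2$ vertices multiplies the expected number of pairs of copies with any given pattern by $1+O(1/n)$. The right side is therefore $O(n^{-2})$. By the Efron--Stein inequality, $\Var\,\omega_F(1:n)=O(1/n)$. The same inequality gives $\Var(N_F(G_n)/(n\nu_F))=O(1/n)$.

\paragraph{The good events.}
For a constant $a$, let $E_t$ be the event that
\[
\omega_F(1:n)\le1+\frac a{\sqrt n}\quad\text{and}\quad\frac{N_F(H_t)}{n\nu_F}\ge1-\frac a{\sqrt n}\qquad\text{for all }F\in\cA_n(k).
\]
These events decrease in $t$, and (i) holds for large $n$.

Step $t$ lowers $N_F/\nu_F$ by $\ell_{t,F}=y_F(v_t;H_{t-1})$. On $E_{t-1}$, vertex $v$ is chosen with probability at most $2x_{F_t}(v;G_n)/n$. Hence
\[
\E[\ell_{t,F};E_{t-1}]\le2\,\E[x_{F_t}(1;G_n)\,y_F(1;G_n)]\le2kL(k)^2 .
\]
If $E_m$ fails, consider the first $t$ at which $E_t$ fails. It shows that for some $F$, one of the following holds:
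\[
\omega_F(1:n)>1+\frac a{\sqrt n},\qquad
\frac{N_F(G_n)}{n\nu_F}<1-\frac a{2\sqrt n},\qquad
\sum_{t\le m}\ell_{t,F}\mathbf 1_{E_{t-1}}>\frac{a\sqrt n}2 .
\]
By the inequalities of Chebyshev and Markov, each has probability $O(1/a)$. Choose $a$ so large that $\PP(E_m)\ge1-\delta$.

\paragraph{Domination.}
Given $\cF_n$, a sequence $v_1,\dots,v_t$ for which $E_t$ holds is chosen with probability
\[
\prod_{s=1}^t\frac{X_{F_s}(v_s;H_{s-1})}{N_{F_s}(H_{s-1})}
\le\frac1{n^t}\Bigl(\frac{1+a/\sqrt n}{1-a/\sqrt n}\Bigr)^{t}\ \prod_{s=1}^t\frac{x_{F_s}(v_s;H_{s-1})}{\omega_{F_s}(V(H_s))}.
\]
Here we used $\omega_{F_s}(V(H_s))\le\omega_{F_s}(1:n)$. If a denominator on the right vanishes, then almost surely so does its numerator, and we read the ratio as zero. Since $t\le B\sqrt n$, the middle factor is at most $K=e^{3aB}$ for large $n$.

Multiply by $g(H_t)$, sum the right side over all sequences of distinct vertices, and take expectations. There are at most $n^t$ sequences. By exchangeability, each contributes the same amount as $(n,n-1,\dots,n-t+1)$. Thus
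\[
\E[g(H_t);E_t]\le K\,\E\Bigl[g(G_{n-t})\prod_{s=1}^t\frac{x_{F_s}(n-s+1;G_{n-s+1})}{\omega_{F_s}(1:(n-s))}\Bigr].
\]
The $s$th ratio is $\cF_{n-s+1}$-measurable, and by \eqref{eq:fresh} its conditional mean given $\cF_{n-s}$ is at most one. Integrating out $Z_n,Z_{n-1},\dots,Z_{n-t+1}$ in turn proves (ii). \qed

\subsection{Proof of Proposition~\ref{prop:response}}

Fix $\delta$, and take $K$ and the events $E_t$ from Proposition~\ref{prop:dom}. Only then fix $\eta$, and put $Y=\beta\cdot x$ for an $\eta$-approximant $\beta$. Write $L=L(k)$ and $c_F'=\E[(x_FY)(1;G_n)]$, so that $|c'_F-c_F|\le L\eta$.

Parts (i) and (ii) of Proposition~\ref{prop:dom} show that every isomorphism-invariant $g(v;G)\ge0$ satisfies
\begin{equation}\label{eq:step}
\E[g(v_t;H_{t-1});E_{t-1}]\le2K\,\E[(x_{F_t}g)(1;G_{n-t+1})].
\end{equation}
On $E_m$, we have $T(G_n)-T(H_m)=\sum_tD(v_t;H_{t-1})\mathbf 1_{E_{t-1}}$. We make three replacements in this sum.

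First, replace $D$ by $Y$. By \eqref{eq:step} and Cauchy--Schwarz, the expected absolute error is at most $2KL\eta m$.

Second, replace $Y(v_t;H_{t-1})$ by its conditional mean given the past,
\[
\bar Y_t=\frac{n^{-1}\sum_v(x_{F_t}Y)(v;H_{t-1})}{n^{-1}\sum_vx_{F_t}(v;H_{t-1})}.
\]
The errors are martingale differences. Their second moments are bounded, by \eqref{eq:step} with $g=Y^2$ and \eqref{M}. Their sum therefore has $L^2$ norm $O(\sqrt m)=o(\sqrt n)$.

Third, replace $\bar Y_t$ by $c'_{F_t}$. On $E_{t-1}$, the denominator above is at least $1/2$. By Proposition~\ref{prop:dom}(ii) and Lemma~\ref{lem:pairs},
\[
\E[\,|\bar Y_t-c'_{F_t}|;E_{t-1}]\le2K\,\E\Bigl|\frac1n\sum_v\bigl(x_{F_t}(Y-c'_{F_t})\bigr)(v;G_{n-t+1})\Bigr|=O(n^{-1/4}).
\]

Altogether, uniformly over schedules,
\[
\limsup_n\ n^{-1/2}\,\E\Bigl[\,\Bigl|T(G_n)-T(H_m)-\sum_tc_{F_t}\Bigr|;E_m\Bigr]\le(2K+1)LB\eta .
\]
Since $K$ does not depend on $\eta$, the left side is zero. As $\delta$ was arbitrary, the first assertion follows. For the second, replacing $D$ by $Y$ changes $n^{-1}\sum_vx_FD$ by at most $L\eta$ in mean, and $n^{-1}\sum_vx_FY-c'_F\to0$ by Lemma~\ref{lem:pairs}. \qed

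\subsection{Proof of Lemma~\ref{lem:moments}}

Assume \eqref{B}. For any rooted motif $H$, keep only a spanning tree and integrate out its leaves one at a time. This gives $\E X_H(1;G_n)\le\Lambda^{|H|-1}$. Four copies of $F$ with a common root can overlap in at most $(4k)^{4k}$ ways, and their union is connected with at most $4k$ vertices. The fourth moment bound follows, and it implies \eqref{M} because $\nu_F\ge1/k$ on $\cA_n(k)$.

The ball $B_R(1)$ has a spanning tree of depth at most $R$. Summing over the isomorphism types $\tau$ of rooted trees of depth at most $R$,
\[
\E z^{|B_R(1)|}\le g_R:=\sum_\tau\frac{z^{|\tau|}\Lambda^{|\tau|-1}}{|\mathrm{Aut}\,\tau|}.
\]
Decomposing a tree at its root gives $g_0=z$ and $g_{R+1}=z\exp(\Lambda g_R)$, so $g_R$ is finite.

Now assume \eqref{W}, normalized so that $\sup w=1$ and $\rho_n\le1$. For fixed $k$ and $F\in\cA_n(k)$, we have $\nu_F\asymp n^{|F|-1}\rho_n^{e(F)}$. An overlap of copies whose union is $U$ contributes at most $n^{|U|-1}\rho_n^{e(U)}$ to the moment. Build $U$ one copy at a time, starting from the root. Suppose the vertices of the new copy that are already present induce $H\subseteq F$. The bound is then multiplied by at most
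\[
\frac{n^{|F|}\rho_n^{e(F)}}{n^{|H|}\rho_n^{e(H)}}.
\]
Each component $H'$ of $H$ contributes a factor of at least $n\nu_{H'}\ge n/k$ to the denominator. So the ratio is $O(\nu_F)$, and $\E X_F^4=O(\nu_F^4)$. \qed

\subsection{Proof of Proposition~\ref{prop:local}}

By Lemma~\ref{lem:moments} and truncation, we may assume that $f$ is bounded. It suffices to approximate $f(B_R(1;G_N))$ in the sense of Definition~\ref{def:stab}.

For $A\subseteq2:N$, let $f_A$ be the value of $f$ on the $R$-ball around vertex 1 in the graph induced on $A\cup\{1\}$. M\"obius inversion gives
\[
f(B_R(1;G_N))=\sum_{S\subseteq2:N}\alpha(S),\qquad\alpha(S)=\sum_{A\subseteq S}(-1)^{|S\setminus A|}f_A .
\]
Suppose some $u\in S$ is farther than $R$ from vertex 1 in the graph induced on $S\cup\{1\}$. Then $f_A=f_{A\setminus\{u\}}$ for all $A\subseteq S$, and so $\alpha(S)=0$. Only sets $S\subseteq B_R(1)$ with $S\cup\{1\}$ connected can therefore contribute. Since $|\alpha(S)|\le2^{|S|}\sup|f|$,
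\[
\sum_{|S|\ge k}|\alpha(S)|\le2^{-k}\,5^{|B_R(1;G_n)|}\sup|f| .
\]
By Lemma~\ref{lem:moments}, this has $L^2$ norm at most $\eta$ for some fixed $k$.

The remaining terms form a fixed linear combination of counts of induced rooted connected subgraphs. By inclusion--exclusion over edges, they form a fixed linear combination of the $X_F(1;G_N)$ with $|F|\le k$.

It remains to discard the motifs outside $\cA_n(k_0)$, for a large $k_0\ge k$. Such an $F$ has a connected subgraph $H$ with $\nu_H<1/k_0$. If $X_F(1)>0$, then $X_H(u)>0$ for some $u\in B_k(1)$. By exchangeability and Cauchy--Schwarz,
\[
\PP(X_F(1;G_n)>0)\le\E\bigl[\,|B_k(1;G_n)|\,\mathbf 1\{X_H(1;G_n)>0\}\bigr]=O(k_0^{-1/2}).
\]
The fourth moment bound then gives $\|X_F(1;G_N)\|_2=O(k_0^{-1/8})$ for all $N\le n$. So, for large $k_0$, discarding these motifs costs at most $\eta$. In terms of $x_F=X_F/\nu_F$, the retained coefficients are bounded independently of $n$ and $k_0$, because $\nu_F\le\Lambda^k$. Enlarging $k_0$ once more gives $|\beta|\le k_0$. \qed

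\end{document}
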